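\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Pointwise Bounds for Systems of Semilinear Elliptic Inequalities at an Isolated Singularity via Reduction to a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the optimal bounds of Ghergu, Taliaferro and Verbitsky for positive solutions of
\[
0\le-\Delta u\le f(v),\qquad 0\le-\Delta v\le g(u)
\]
near an isolated singularity. For $n\ge3$ and nonlinearities of power growth, we bound $v(x)$ by a power of $u(x)$ at the same point. This reduces the system to one inequality, which is settled at the maximum point of a weighted function. No iteration, Wolff potential or Sobolev-type inequality is needed. The argument also covers the critical curve itself, the weighted system and, with a small change, the plane.
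\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the growth, as $x\to0$, of $C^2$ positive solutions of
\begin{equation}\label{sys}
\begin{aligned}
0&\le-\Delta u\le f(v)\\
0&\le-\Delta v\le g(u)
\end{aligned}
\qquad\text{in a punctured neighborhood of }0\in\R^n,\ n\ge2,
\end{equation}
with $f,g:(0,\infty)\to(0,\infty)$ continuous. Ghergu, Taliaferro and Verbitsky \cite{GTV} raised the following problem.

\medskip
\noindent{\bf Question.} Under which growth conditions on $f$ and $g$ do all solutions obey a common rate of growth at the origin, and what is the best rate?
\medskip

\begin{rem}\label{rem1}
Put $\Gamma(x)=|x|^{2-n}$ if $n\ge3$ and $\Gamma(x)=\log\frac1{|x|}$ if $n=2$. The pair $u=v=\Gamma$ solves \eqref{sys}, so a bound $O(\Gamma)$ can never be improved.
\end{rem}

For $n\ge3$ we write
\[
p=\frac n{n-2},\qquad \tau=\frac2{n-2}=p-1 .
\]
The main result of \cite{GTV} treats $f(t)=O(t^\lambda)$ and $g(t)=O(t^\sigma)$ with $\sigma\le\lambda$. It gives optimal bounds below the curve
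\begin{equation}\label{curve}
\sigma=\tau+\frac p\lambda
\end{equation}
and shows that there are no bounds above it. The upper bounds are the hard part. Their proof in \cite{GTV} has four ingredients: estimates of Havin--Maz'ya potentials by Wolff potentials, a Moser-type iteration that yields a first polynomial bound, a second iteration that improves its exponent, and Taliaferro's theorem \cite{T} on $0\le-\Delta u\le u^p$.

Ghergu and Taliaferro \cite[Proposition 3.1]{GT14} later derived the sup-norm potential estimate from Hedberg's inequality and Riesz potential estimates; see also their monograph \cite[Chapter 9]{GT16}. Quasilinear and boundary versions of the scalar problem are studied in \cite{MZ25} and \cite{DM}, the latter by Moser iteration. The part $\lambda>p$ of the curve \eqref{curve} is not covered in \cite{GTV}. This curve is the Serrin threshold of the Lane--Emden system, and bounds at that threshold are the subject of a recent preprint of Ma and Zang \cite{MZ26}. We have not had access to its statements or proofs. We therefore cannot compare our argument with theirs, and we claim no priority for the borderline case.

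Our proof has two steps. First, for $\tau<\sigma<p$, the second line of \eqref{sys} and the superharmonicity of $u$ give
\begin{equation}\label{idea}
v\le C(\Gamma+U^{\sigma-\tau}),
\end{equation}
where $U$ is a Newtonian potential comparable to $u+\Gamma$. Both sides are evaluated at the same point. Unlike a sup-norm estimate, \eqref{idea} can be used before anything is known about the size of $u$, and this is what removes the iterations. Second, on or below the curve \eqref{curve}, the first line of \eqref{sys} now reads $-\Delta u\le C(\Gamma^\lambda+U^p)$. The term $U^p$ can be absorbed because $-\Delta u$ has small mass near the origin. In particular, \eqref{curve} says that the exponent $\lambda(\sigma-\tau)$ of the reduced inequality is the scalar critical exponent $p$.

The tools are classical. Lemma \ref{mean} is a form of the weak Harnack inequality \cite[Theorem 8.18]{GiT}, or of the $A_1$ property of powers of Riesz potentials (compare \cite{MV}). Splitting a potential at a well chosen radius is Hedberg's method \cite{H}. Maximizing a function weighted by the distance to the boundary is a standard device, closely related to the doubling lemma of \cite{PQS}. In the plane we use Jensen's inequality in the manner of Brezis and Merle \cite{BM}, as \cite{GTV} does. The examples showing optimality are those of \cite{GTV}, with a shorter verification. What we add is the reduction \eqref{idea} and the resulting direct proof. The only result we quote without proof is the representation formula in Appendix \ref{app}.

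Sections \ref{s2} and \ref{s3} contain the statements, Sections \ref{s4} and \ref{s5} the lemmas, and Sections \ref{s6} and \ref{s7} the proofs. The main result is Theorem \ref{main}. Its proof consists of Lemmas \ref{mean}, \ref{comp} and \ref{scalar} and the first few lines of Section \ref{s7}.

Throughout, $O$ and $o$ refer to $x\to0$, except in growth conditions on $f$ and $g$, where $t\to\infty$. The constants $C$ may depend on the data and on the solution, but not on the points and radii under consideration. We write $B_r=B_r(0)$.

\section{Statement of two dimensional results}\label{s2}

In this section $n=2$. The first theorem contains \cite[Theorems 2.1 and 2.3]{GTV}.

\begin{thm}\label{plane}
Let $u,v$ be $C^2$, positive and superharmonic in a punctured neighborhood of the origin. If $-\Delta v\le g(u)$ and $\log^+g(t)=O(t)$, then $v=O(\Gamma)$. If also $-\Delta u\le f(v)$ and $\log^+f(t)=O(t^\lambda)$ for some $\lambda\ge1$, then $u=O(\Gamma)+o(\Gamma^\lambda)$.
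\end{thm}

The next theorem, which is \cite[Theorems 2.2 and 2.4]{GTV}, shows that this is sharp. Here and in Theorem \ref{sharp}, $\psi:(0,1)\to(0,1)$ is any function with $\psi(0^+)=0$, and $h:(0,1)\to(0,\infty)$ is arbitrary.

\begin{thm}\label{planesharp}
In each of the following cases, \eqref{sys} has a smooth positive solution in $B_2\setminus\{0\}$ with the stated properties.
\begin{enumerate}
\item[(i)] If $f(t)=e^{t^\lambda}$ with $\lambda>1$ and $g(t)=e^t$, then $v/\Gamma\to1$ and $u\ne O(\psi(|x|)\Gamma^\lambda)$.
\item[(ii)] If $t^{-1}\log f(t)$ and $t^{-1}\log g(t)$ tend to $\infty$ with $t$, then neither $u$ nor $v$ is $O(h(|x|))$.
\end{enumerate}
\end{thm}

\section{Statement of three and higher dimensional results}\label{s3}

Now let $n\ge3$. The main theorem contains \cite[Theorems 3.1, 3.2 and 3.5]{GTV}, and part (ii) also allows equality in \eqref{curve}.

\begin{thm}\label{main}
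Let $u,v$ be $C^2$ positive solutions of \eqref{sys}, where $f(t)=O(t^\lambda)$, $g(t)=O(t^\sigma)$ and $\lambda,\sigma\ge0$.
\begin{enumerate}
\item[(i)] If $\lambda,\sigma\le p$, then $u=O(\Gamma)$ and $v=O(\Gamma)$.
\item[(ii)] If $\lambda>p$ and $\sigma\le\tau+p/\lambda$, then
\[
u=o(\Gamma^{\lambda/p})=o\Big(|x|^{-\frac{(n-2)^2}{n}\lambda}\Big)\qquad\text{and}\qquad v=O(\Gamma).
\]
\item[(iii)] If $\sigma<\tau$, then $v=O(\Gamma)$, even when the inequality $-\Delta u\le f(v)$ is dropped.
\end{enumerate}
\end{thm}

By symmetry one may assume $\sigma\le\lambda$. The Question is then answered for every pair $(\lambda,\sigma)$ by Theorem \ref{main}, Remark \ref{rem1} and the following result, which is \cite[Theorems 3.3 and 3.4]{GTV}.

\begin{thm}\label{sharp}
Let $f(t)=t^\lambda$ and $g(t)=t^\sigma$ with $\lambda>p$ and $\sigma\ge0$.
\begin{enumerate}
\item[(i)] There is a smooth positive solution of \eqref{sys} in $\R^n\setminus\{0\}$ with $v=\Gamma$ and $u\ne O(\psi(|x|)\Gamma^{\lambda/p})$.
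\item[(ii)] If $\sigma>\tau+p/\lambda$, there is a smooth solution $u,v>1$ in $\R^n\setminus\{0\}$ such that neither $u$ nor $v$ is $O(h(|x|))$.
\end{enumerate}
\end{thm}

The most general upper bounds in \cite{GTV} are for the weighted system
\begin{equation}\label{wsys}
0\le-\Delta u\le|x|^{-\alpha}(v+\Gamma)^\lambda,\qquad
0\le-\Delta v\le|x|^{-\beta}(u+\Gamma)^\sigma .
\end{equation}
To state them, put $a=\lambda(\sigma-\tau)/p$, $b=\beta+\alpha(\sigma-\tau)/p$ and
\[
L=\begin{cases}
|x|^{-\beta/p}&\text{if }\sigma=0,\\
|x|^{-\beta}\,\Gamma^{\sigma-\tau}&\text{if }0<\sigma<\tau,\\
|x|^{-\beta}\log\frac1{|x|}&\text{if }\sigma=\tau,\\
|x|^{-b/(1-a)}&\text{if }\sigma>\tau,
\end{cases}
\qquad\quad H=|x|^{-\alpha}(\Gamma+L)^\lambda .
\]

\begin{thm}\label{weighted}
Let $\alpha,\beta\in\R$, $\lambda\ge0$, $0\le\sigma<p$ and $a<1$. Let $u,v$ be $C^2$ nonnegative solutions of \eqref{wsys} in a punctured neighborhood of the origin.
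\begin{enumerate}
\item[(i)] If $H=O(|x|^{-n})$, then $u=O(\Gamma)$ and $v=O(\Gamma)+o\big((|x|^{-\beta}\Gamma^\sigma)^{1/p}\big)$.
\item[(ii)] Otherwise $u=o(H^{1/p})$ and $v=O(\Gamma)+o(L)$, with $O(L)$ in place of $o(L)$ when $0<\sigma<\tau$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{weighted} contains \cite[Theorem 3.7]{GTV}. The hypotheses there, $0\le\sigma\le\lambda$ and $a<1$, force $\sigma<p$. Cases A--D there are the four lines in the definition of $L$, and subcases (B1), (C1) and (D1) fall under (i). Subcases (B2), (C2) and (D2) fall under (ii), which removes the $\varepsilon$ from the exponents in (D2). The one exception is the edge of (D2) where $\kappa:=b/(1-a)\ge n-2$ and $\alpha+\lambda\kappa=n$. There $\beta+(n-2)\sigma=\kappa+2\le p\kappa$, so (i) gives the stronger bounds $u=O(\Gamma)$ and $v=O(|x|^{-\kappa})$.

The exterior bounds of \cite[Theorem 3.6]{GTV} are the Kelvin transform of (ii) with $\alpha=n+2-(n-2)\lambda$ and $\beta=n+2-(n-2)\sigma$.
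\end{rem}

\section{Nonlinear potentials}\label{s4}

In this section and the next, $F$ and $G$ are nonnegative integrable functions on $\R^n$ with compact support, bounded away from the origin. We set
\begin{equation}\label{notation}
\begin{gathered}
NF(x)=\int\Gamma(x-y)F(y)\,dy,\qquad U=\Gamma+NF,\qquad V=\Gamma+NG,\\
m(x)=\int_{|y|<2|x|}F(y)\,dy .
\end{gathered}
\end{equation}
Then $U$ and $V$ are continuous off the origin, and $m(x)\to0$ as $x\to0$.

For the rest of this section $n\ge3$. Since $F$ is integrable,
\begin{equation}\label{split}
U(z)\le C\rho^{2-n}+\int_{B_\rho(z)}\frac{F(y)\,dy}{|z-y|^{n-2}}\qquad\text{for }0<\rho\le|z|,
\end{equation}
and the same holds for $V$ and $G$.

\begin{lem}\label{mean}
If $0<\sigma<p$, $x\ne0$ and $t>0$, then
\[
\Big(t^{-n}\int_{B_t(x)}U^\sigma\,dy\Big)^{1/\sigma}\le C\min\big\{U(x),\ \Gamma(x)+m(x)t^{2-n}\big\}.
\]
\end{lem}

\begin{proof}
By H\"older's inequality we may assume $\sigma\ge1$. For every $z\in\R^n$,
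\[
\Big(t^{-n}\int_{B_t(x)}|y-z|^{(2-n)\sigma}\,dy\Big)^{1/\sigma}\le C\min\{|x-z|^{2-n},\,t^{2-n}\}.
\]
Indeed, if $|x-z|\ge2t$ then $|y-z|\ge|x-z|/2$ in $B_t(x)$. Otherwise we integrate over $B_{3t}(z)\supset B_t(x)$ and use $(n-2)\sigma<n$.

Now $U$ is the potential of the measure $\mu=\delta_0+F\,dz$. By Minkowski's inequality, the left side in the lemma is at most
\[
C\int\min\{|x-z|^{2-n},\,t^{2-n}\}\,d\mu(z).
\]
This integral is at most $U(x)$. Also, the set $0<|z|<2|x|$ contributes at most $m(x)t^{2-n}$ to it, while $|x-z|^{2-n}\le\Gamma(x)$ for all other $z$.
\end{proof}

The next lemma is the key step. Theorem \ref{main}(ii) needs only its first case, with $\beta=0$.

\begin{lem}\label{comp}
Let $0<\sigma<p$ and $\beta\in\R$, and suppose $G\le C|x|^{-\beta}U^\sigma$ near the origin. Then, near the origin,
\[
V\le C\Gamma+C|x|^{-\beta}\cdot\begin{cases}
U^{\sigma-\tau}&\text{if }\sigma>\tau,\\
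1+m^\tau\log U&\text{if }\sigma=\tau,\\
\Gamma^{\sigma-\tau}&\text{if }\sigma<\tau.
\end{cases}
\]
\end{lem}

\begin{proof}
For $|y-x|<|x|/2$ we have $|x-y|^{2-n}\le C\int_{|x-y|}^{|x|}t^{1-n}\,dt$. So \eqref{split} with $\rho=|x|/2$ and Fubini's theorem give
\[
V(x)\le C\Gamma(x)+C|x|^{-\beta}I,\qquad I=\int_0^{|x|}\Big(t^{-n}\int_{B_t(x)}U^\sigma\,dy\Big)\,t\,dt .
\]
Define $t_0$ by $t_0^{2-n}=U(x)$. Then $t_0\le|x|$, because $U\ge\Gamma$. Use the first bound of Lemma \ref{mean} for $t<t_0$ and the second for $t>t_0$. Since $t_0^2=U(x)^{-\tau}$ and $|x|^2=\Gamma(x)^{-\tau}$, we get
\[
I\le CU(x)^{\sigma-\tau}+C\Gamma(x)^{\sigma-\tau}+Cm(x)^\sigma\int_{t_0}^{|x|}t^{(n-2)(\tau-\sigma)}\,\frac{dt}t .
\]
In the three cases the last integral is at most $CU(x)^{\sigma-\tau}$, $\log U(x)$ and $C\Gamma(x)^{\sigma-\tau}$ respectively. The lemma follows, again because $U\ge\Gamma$.
\end{proof}

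\section{Preliminary lemmas}\label{s5}

The first lemma handles the reduced inequality. For $K=1$ it is the theorem of Taliaferro \cite[Theorem 2.1]{T}.

\begin{lem}\label{scalar}
Let $n\ge3$. Let $K$ be a positive function with $K(y)\le CK(x)$ whenever $x$ is small and $|y-x|\le|x|/2$. If $F\le C(K+U^p)$ near the origin, then
\[
U=O(\Gamma)+o(K^{1/p}).
\]
\end{lem}

\begin{proof}
Fix a small $x\ne0$, and put $r=|x|/2$ and $d(y)=r-|y-x|$. Let $z$ be a maximum point of $d^{n-2}U$ in $\overline{B_r(x)}$, and put $\rho=d(z)/2>0$. The ball $B_\rho(z)$ lies in $B_r(x)$, and $d\ge\rho$ on it. Hence on this ball $U\le2^{n-2}U(z)$ and
\[
F\le S:=C\big(K(x)+U(z)^p\big).
\]
Splitting at $|z-y|=s$ gives, for every $s>0$,
\[
\int_{B_\rho(z)}\frac{F(y)\,dy}{|z-y|^{n-2}}\le CSs^2+m(x)s^{2-n}.
\]
The infimum of the right side over $s$ is $Cm(x)^{2/n}S^{1/p}$. So by \eqref{split},
\[
U(z)\le C\rho^{2-n}+Cm(x)^{2/n}\big(K(x)^{1/p}+U(z)\big).
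\]
Since $m(x)\to0$, the last term can be absorbed on the left. As $2\rho\le r$, we conclude that
\[
r^{n-2}U(x)\le(2\rho)^{n-2}U(z)\le C+Cr^{n-2}m(x)^{2/n}K(x)^{1/p}.\qedhere
\]
\end{proof}

Every $K$ used below is built from powers of $|x|$ and $\log\frac1{|x|}$, and satisfies the hypothesis. In the plane, Lemma \ref{scalar} is replaced by the following estimate.

\begin{lem}\label{log}
If $n=2$ and $S(x)=\|F\|_{L^2(B_{|x|/2}(x))}$, then $U\le C\Gamma+m\log(1+S)$ near the origin.
\end{lem}

\begin{proof}
The complement of $B_{|x|/2}(x)$ contributes at most $C\Gamma(x)$ to $NF(x)$. Inside this ball, use
\[
\log\frac1{|x-y|}\le\log\frac1\rho+\log^+\frac\rho{|x-y|},\qquad \rho=\frac1{1+S(x)}.
\]
By the Cauchy--Schwarz inequality, the ball contributes at most $m(x)\log\frac1\rho+C\rho S(x)$, and $\rho S(x)\le1$.
\end{proof}

The last lemma is the construction of \cite[Lemma 5.1]{GTV}. It is needed only for optimality. Let $\Omega=\R^n$ if $n\ge3$ and $\Omega=B_2$ if $n=2$, and write $\Gamma(r)$ for the value of $\Gamma$ on $|x|=r$.

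\begin{lem}\label{bump}
Let $0<4|x_{j+1}|\le|x_j|\le\frac12$ and $0<r_j\le|x_j|/2$, and let $\varepsilon_j>0$ be summable. Put $D_j=B_{r_j}(x_j)$. There is $w\in C^\infty(\Omega\setminus\{0\})$ with $w>1$, with $\Delta w=0$ off $\bigcup_jD_j$, and with
\[
0\le-\Delta w\le\varepsilon_jr_j^{-n}\quad\text{and}\quad w\ge c\,\varepsilon_j\Gamma(r_j)\qquad\text{in }D_j ,
\]
where $c=c(n)>0$.
\end{lem}

\begin{proof}
Fix a nonzero $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$. The balls $D_j$ are disjoint, and $\Phi=\sum_j\varepsilon_jr_j^{-n}\phi((\cdot-x_j)/r_j)$ is integrable and smooth off the origin. Let $w-1$ be the convolution of $\Phi$ with the fundamental solution of $-\Delta$, taken to be $\frac1{2\pi}\log\frac4{|x|}$ when $n=2$. For the lower bound, keep only the $j$th term and use $|x-y|\le2r_j$ for $x,y\in D_j$.
\end{proof}

\section{Proofs of two dimensional results}\label{s6}

In this section and the next, given a solution $u,v$, we let $F=-\Delta u$ and $G=-\Delta v$ in a small ball $B_R$, with $R\le\frac12$, and extend both by zero. We use the notation \eqref{notation}. By Appendix \ref{app}, $F$ and $G$ are integrable and
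\begin{equation}\label{rep}
u\le CU,\qquad v\le CV\qquad\text{near the origin.}
\end{equation}
Moreover, positive $u$ and $v$ are bounded below there by a positive constant, so the behavior of $f$ and $g$ near $t=0$ plays no role.

\begin{proof}[Proof of Theorem \ref{plane}]
We have $G\le e^{ku}$ near the origin for some $k>0$. Take $R$ so small that $2k\|F\|_1\le1$. If $F\not\equiv0$, Jensen's inequality gives
\[
e^{2kNF(x)}\le\int\frac1{|x-y|}\,\frac{F(y)}{\|F\|_1}\,dy\qquad\text{for }x\in B_R .
\]
Hence $e^{kNF}\in L^2(B_R)$, which is also true if $F\equiv0$. By \eqref{BL}, $u\le C\Gamma+NF$, so $G\le|x|^{-C}e^{kNF}$ near the origin. Thus $\|G\|_{L^2(B_{|x|/2}(x))}\le C|x|^{-C}$, and Lemma \ref{log} applied to $G$ gives $v=O(\Gamma)$.

Under the additional hypothesis we now have $F\le\exp(C\Gamma^\lambda)$. Lemma \ref{log} then gives $U\le C\Gamma+Cm\Gamma^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planesharp}]
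(i) Put $v=\log\frac4{|x|}$ and
\[
\varepsilon_j=\psi(|x_j|)^{1/2},\qquad r_j=\exp\Big(-\tfrac12\big(\log\tfrac2{|x_j|}\big)^\lambda\Big).
\]
If $x_j\to0$ fast enough, Lemma \ref{bump} applies; let $u=w$. In $D_j$ we have $-\Delta u\le r_j^{-2}\le e^{v^\lambda}$, and $u(x_j)\ge\frac c2\psi(|x_j|)^{1/2}\Gamma(x_j)^\lambda$.

(ii) Fix the $x_j$, put $\varepsilon_j=2^{-j}$, and let $u=v=w$. Choose $r_j$ so small that $t_j:=c\,\varepsilon_j\log\frac1{r_j}$ exceeds $jh(|x_j|)$ and
\[
\min\{f(t),g(t)\}\ge e^{2t/(c\varepsilon_j)}\qquad\text{for all }t\ge t_j .
\]
In $D_j$ we then have $w\ge t_j$, and so $\min\{f(w),g(w)\}\ge r_j^{-2}\ge-\Delta w$.
\end{proof}

\section{Proofs of three and higher dimensional results}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{rep}, near the origin we have
\[
F\le CV^\lambda,\qquad G\le CU^\sigma,\qquad U,V\ge\Gamma\ge1 .
\]
In particular, we are free to increase $\lambda$ and $\sigma$.

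(i) Here $F+G\le C(\Gamma+N(F+G))^p$. Apply Lemma \ref{scalar} to $F+G$ with $K=1$.

(ii) Increase $\sigma$ to $\tau+p/\lambda$, which lies in $(\tau,p)$. Lemma \ref{comp} gives
\begin{equation}\label{reduce}
V\le C(\Gamma+U^{p/\lambda}),\qquad\text{and hence}\qquad F\le C(\Gamma^\lambda+U^p).
\end{equation}
By Lemma \ref{scalar}, $U=O(\Gamma)+o(\Gamma^{\lambda/p})=o(\Gamma^{\lambda/p})$. The first inequality in \eqref{reduce} then gives $V=O(\Gamma)$.

(iii) We may assume $0<\sigma<\tau$. Lemma \ref{comp} gives $V\le C\Gamma+C\Gamma^{\sigma-\tau}\le C\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Now $F\le C|x|^{-\alpha}V^\lambda$ and $G\le C|x|^{-\beta}U^\sigma$ near the origin. We claim that
\begin{equation}\label{claim}
F\le C(H+U^p).
\end{equation}
This is immediate whenever $V=O(\Gamma+L)$.

\emph{Case $\sigma=0$.} Lemma \ref{scalar}, applied to $G$, gives $V=O(\Gamma)+o(L)$.

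\emph{Case $0<\sigma<\tau$.} Lemma \ref{comp} gives $V=O(\Gamma+L)$.

\emph{Case $\sigma>\tau$.} Here $0\le a<1$. By Lemma \ref{comp} and Young's inequality,
\[
F\le C|x|^{-\alpha}\Gamma^\lambda+C|x|^{-\alpha-\beta\lambda}U^{ap}
\le C\big(|x|^{-\alpha}\Gamma^\lambda+|x|^{-\frac{\alpha+\beta\lambda}{1-a}}+U^p\big).
\]
This gives \eqref{claim}, because $\frac{\alpha+\beta\lambda}{1-a}=\alpha+\frac{\lambda b}{1-a}$.

\emph{Case $\sigma=\tau$.} The previous case applies with a slightly larger $\sigma$. Together with Lemma \ref{scalar}, it bounds $U$ by a power of $1/|x|$. So $\log U=O(\log\frac1{|x|})$, and Lemma \ref{comp} gives $V=O(\Gamma)+o(L)$.

This proves \eqref{claim}, and Lemma \ref{scalar} yields $U=O(\Gamma)+o(H^{1/p})$.

If $H=O(|x|^{-n})$, then $U=O(\Gamma)$ and so $G\le C|x|^{-\beta}\Gamma^\sigma$. Lemma \ref{scalar}, applied to $G$, completes the proof of (i).

Otherwise $|x|^nH\to\infty$, since $H$ is comparable to a power of $|x|$ times a power of $\log\frac1{|x|}$. Thus $U=o(H^{1/p})$. The bound for $V$ has already been proved when $\sigma\le\tau$. When $\sigma>\tau$, put $\kappa=\max\{n-2,\,b/(1-a)\}$, so that $H$ is comparable to $|x|^{-\alpha-\lambda\kappa}$. By Lemma \ref{comp},
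\[
V\le C\Gamma+C|x|^{-\beta}U^{\sigma-\tau}=O(\Gamma)+o(|x|^{-b-a\kappa}).
\]
Since $b+a\kappa\le\kappa$ and $|x|^{-\kappa}\le\Gamma+L$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Put $\varepsilon_j=\psi(|x_j|)^{1/2}$ and $r_j=(2|x_j|)^{\lambda/p}$. If $x_j\to0$ fast enough, Lemma \ref{bump} applies; let $u=w$. In $D_j$ we have
\[
-\Delta u\le r_j^{-n}=(2|x_j|)^{(2-n)\lambda}\le\Gamma^\lambda ,
\]
and $u(x_j)\ge c'\psi(|x_j|)^{1/2}\Gamma(x_j)^{\lambda/p}$ for a constant $c'>0$.

(ii) Choose $\theta$ with $p/\lambda<\theta<\min\{1,\sigma-\tau\}$. Fix the $x_j$ and write $T_j=r_j^{2-n}\ge1$. Let $u$ and $v$ be given by Lemma \ref{bump} with $\varepsilon_j=2^{-j}$ and $\varepsilon_j=2^{-j}T_j^{\theta-1}$ respectively. In $D_j$,
\[
-\Delta u\le T_j^p,\qquad v\ge c\,2^{-j}T_j^\theta,\qquad
-\Delta v\le T_j^{\tau+\theta},\qquad u\ge c\,2^{-j}T_j .
\]
We have $p<\theta\lambda$ and $\tau+\theta<\sigma$. So if each $r_j$ is small enough, then $-\Delta u\le v^\lambda$ and $-\Delta v\le u^\sigma$ in $D_j$, and both $u(x_j)$ and $v(x_j)$ exceed $jh(|x_j|)$. Off the balls $D_j$, both Laplacians vanish.
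\end{proof}

\appendix
\section{The Brezis--Lions representation}\label{app}

We quote the following result of \cite{BL}. It is the Riesz decomposition of the superharmonic extension of $u$ across the origin.

\begin{lem}
Let $n\ge2$, and let $u\ge0$ be $C^2$ and superharmonic in $B_{2R}\setminus\{0\}$. Let $F=-\Delta u$ in $B_R$ and $F=0$ elsewhere. Then $F$ is integrable and
\[
u=A\Gamma+c_nNF+\eta\qquad\text{in }B_R\setminus\{0\}.
\]
Here $A\ge0$ is a constant, $\eta$ is harmonic in $B_R$, and $c_n\Gamma$ is the fundamental solution of $-\Delta$, so that $c_2=\frac1{2\pi}$.
\end{lem}

For $R\le\frac12$ we have $NF\ge0$ in $B_R$, and the lemma gives
\begin{equation}\label{BL}
u\le C\Gamma+c_nNF\qquad\text{near the origin,}
\end{equation}
which implies \eqref{rep}. Finally, apply the minimum principle to $u+\varepsilon\Gamma$ and let $\varepsilon\to0$. This gives $u\ge\min_{|x|=R}u$ in $B_R\setminus\{0\}$, which is the lower bound used in Sections \ref{s6} and \ref{s7}.

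\end{document}
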